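\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\exch}{\leftrightarrow}

\begin{document}

\title{Larger Dorms and Closer Friends:\\ How Far Pareto Envy-Freeness Extends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the assignment of students to dorms when each student cares about both her dorm and her dormmates. Gan, Li and Li proved that a \emph{Pareto envy-free} assignment, in which nobody can get a better dorm and better mates by one swap, exists when all dorms have capacity $2$ and friendships are symmetric and dichotomous. We extend this theorem in two directions, each with a polynomial-time algorithm. First, for arbitrary capacities of at least $2$, we find an assignment in which a swap into a better dorm of capacity $c$ gains at most $c-2$ friends. For $c=2$ this is their theorem, and for $c=3$ it is optimal. Second, for capacity $2$ and \emph{arbitrary} symmetric values for mates, we find an assignment in which nobody prefers both residents of a better dorm to her own mate. We also show that the error in the first result has to grow with the capacity: already with two dorms it can be $\Omega(\sqrt{\log c/\log\log c})$. In particular, balanced partitions of a friendship graph cannot always be made envy-free up to a constant. Finally, deciding whether an exactly Pareto envy-free assignment exists is NP-complete when all capacities are $3$, which answers a question of Gan, Li and Li.
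\end{abstract}

\section{Introduction}

A housing officer has been told that there is a fair way to fill a residence hall: whenever a student points at somebody else's bed, the officer can reply that either the room or the company would be no improvement. Then she looks at the floor plan and the application forms. The new wing has triples next to the doubles, and the students distinguish between a close friend and somebody they once had lunch with. What can she still promise?

The officer's reply expresses \emph{Pareto envy-freeness (PEF)}, a notion due to \citet{gll}. Their main theorem states that a PEF assignment exists, and can be found in polynomial time, if every dorm has capacity $2$ and any two agents are either mutual friends or strangers. They also show that existence fails at capacity $3$. This leaves open how large the failure is, and whether any guarantee survives when friendships have different strengths. We address both questions.

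\subsection{Main Results}

Our first result allows arbitrary, possibly unequal, capacities $c_j\ge2$ (Theorem~\ref{thm:cap}). We compute an assignment in which an agent who lives with no friend has no friend in any better dorm of even capacity, and at most one in each better dorm of odd capacity. Consequently, nobody gains more than $c_j-2$ friends by swapping into a better dorm $j$. The theorem of \citet{gll} is the case where all capacities are $2$. For any mix of doubles and triples we obtain PEF up to one friend, which is optimal as soon as there are two triples.

Our second result allows arbitrary symmetric values for mates in dorms of capacity $2$ (Theorem~\ref{thm:weights}). Exact PEF is then impossible even with values in $\{0,1,2\}$. We show that \emph{weak PEF} can always be achieved: each better dorm has a resident whom the agent values no more than her own mate. The pairs can be chosen to be leximin-optimal, without knowing the values for the dorms.

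We complement these algorithms with two negative results. For every $r$, there is an instance with two equal dorms and dichotomous friendships in which no assignment is PEF up to $r$ friends (Theorem~\ref{thm:lower}). Thus the error in our first result must depend on the capacity, although we do not determine the right dependence for $c\ge4$. Moreover, deciding the existence of an exactly PEF assignment is NP-complete when all capacities are $3$ (Proposition~\ref{prp:np}). \citet{gll} proved hardness for unequal capacities and left equal capacities open.

\subsection{Organization of the Paper}

Section~\ref{sec:related} compares our results with earlier work. Sections~\ref{sec:model} and~\ref{sec:notions} give the model, the fairness notions and the hardness result. Section~\ref{sec:cap} treats arbitrary capacities, Section~\ref{sec:weights} treats arbitrary symmetric values, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:conclusion} discusses what remains open.

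\section{Related Work}\label{sec:related}

\paragraph{Rooms and Roommates}
The model and the PEF notion come from \citet{gll}, and we reuse their Gallai--Edmonds and pigeonhole argument for double rooms (Lemma~\ref{lem:doubles}). Other work on joint preferences over rooms and roommates concerns prices \citep{chan}, strategyproofness \citep{hnr} or stability \citep{lr}. We know of no earlier extension of the PEF existence theorem to odd capacities or to general symmetric values.

\paragraph{Fair Partitioning of Friends}
\citet{lmns} divide a friendship graph into $m$ balanced groups, with no values for rooms. For groups of size $c$ they bound the envy by $O(\sqrt{c\log m})$ friends. \citet{sv} obtain $O(\sqrt{(\Delta/m)\log(m\Delta)}+\log(m\Delta))$ for maximum degree $\Delta$. These bounds carry over to Pareto envy, but they grow with $m$ and so say nothing about a hall with many small dorms. On the negative side, \citet{lmns} show that an error of one friend cannot always be achieved, and ask whether two suffice. Theorem~\ref{thm:lower} shows that no constant does. \citet{deiks} study weighted friendships in this model, with existence results on trees, and \citet{mcm} prove hardness for envy-free partitions into triples.

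\paragraph{Envy Cycles and Discrepancy}
Excluding cycles of envy by an optimality argument goes back to \citet{lmms}. In Section~\ref{sec:weights} we exclude alternating cycles instead, and then apply a theorem of \citet{kotzig}. The last step of our lower bound is a counting argument of the kind used in discrepancy theory; see \citet{ms} for the link between discrepancy and group fairness. Most of our work there goes into forcing the agents into a position where such an argument applies.

\section{Resource Sharing Model}\label{sec:model}

We follow the notation of \citet{gll}. A set $N$ of $n$ agents is to be placed in a set $M$ of $m$ dorms. Dorm $j$ has capacity $c_j\ge2$, and $\sum_j c_j=n$. An \emph{assignment} is a partition $X=(X_j)_{j\in M}$ of $N$ with $|X_j|=c_j$.

Agent $i$ has a value $v_{ij}\ge0$ for dorm $j$ and an \emph{external value} $e_{ii'}\ge0$ for agent $i'$, where $e_{ii}=0$. If $i\in X_j$, we write
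\[
v_i(X)=v_{ij},\qquad e_i(X)=\sum_{i'\in X_j}e_{ii'}.
\]
A dorm $j'$ is \emph{better} for $i$ if $v_{ij'}>v_i(X)$. The assignment $X^{i\exch i'}$ arises from $X$ by swapping $i$ and $i'$.

Unless stated otherwise, external values are \emph{symmetric}: $e_{ii'}=e_{i'i}$. An instance is \emph{dichotomous} if they also lie in $\{0,1\}$. In that case two agents with $e_{ii'}=1$ are \emph{friends}, and the friendships form the \emph{externality graph} $G$. An agent is \emph{lonely} if she lives with no friend.

\section{PEF Notions and Existence of PEF Assignments}\label{sec:notions}

\begin{definition}[\bf PEF and PEF-$r$ assignments]
An assignment $X$ is \emph{PEF-$r$} if, for all agents $i$ and $i'$,
\[
v_i(X^{i\exch i'})>v_i(X)\quad\Longrightarrow\quad e_i(X^{i\exch i'})\le e_i(X)+r.
\]
It is \emph{PEF} if it is PEF-$0$.
\end{definition}

We use $r>0$ only for dichotomous instances, where it counts friends as in \citet{lmns}. For general values we use the Pareto version of the weak envy-freeness proposed in the conclusion of \citet{gll}.

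\begin{definition}[\bf wPEF assignment]
An assignment $X$ is \emph{weakly PEF (wPEF)} if, for every agent $i$ and every dorm $j$ that is better for her, some $i'\in X_j$ satisfies $e_i(X^{i\exch i'})\le e_i(X)$.
\end{definition}

PEF implies wPEF. In a dichotomous instance wPEF implies PEF-$1$, since the choice of $i'\in X_j$ changes $e_i(X^{i\exch i'})$ by at most one. The next two examples show why relaxations are needed.

\begin{example}\label{ex:odd}
This extends the capacity-$3$ example of \citet{gll}. Take any capacities of which at least two are odd. Let $G$ consist of $\lfloor n/2\rfloor$ disjoint edges, and let everybody have value $j$ for dorm $j$. At most one agent is isolated, so in every assignment some odd dorm contains an agent who is separated from her friend. Of these two, the one in the worse dorm is lonely and has a friend in a better dorm. Hence no assignment is PEF.
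\end{example}

\begin{example}\label{ex:weights}
Take two dorms of capacity $2$. Let $e_{12}=1$ and $e_{13}=e_{14}=2$, and give the other pairs value $0$. Agent $2$ strictly prefers dorm $2$, and the others strictly prefer dorm $1$. If agent $1$ lives with $2$, then PEF requires both $1$ and $3$ to be in dorm $1$, which is impossible. Otherwise agent $2$ lives with $3$ or $4$, and PEF requires both of these mates to get their favorite dorm, which is again impossible.
\end{example}

It is also hard to recognize the instances that need no relaxation.

\begin{proposition}\label{prp:np}
Deciding whether a dichotomous instance has a PEF assignment is NP-complete, even if all capacities are $3$ and all agents have the same values for the dorms.
\end{proposition}

\begin{proof}
PEF can be checked in polynomial time. For hardness we reduce from \textsc{Independent Set}, given by a graph $(V,E)$ and an integer $t$ with $2\le t\le|V|$. Add $t$ isolated edges, called \emph{couples}. Also add $2(|V|-t)$ \emph{sociable} agents, who are friends with each other and with all of $V$. There are $|V|$ dorms of capacity $3$, and everybody has value $j$ for dorm $j$.

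Given an independent set of size $t$, put each of its members with a couple into one of the $t$ best dorms. Put each other member of $V$ with two sociable agents. The lonely agents have friends only in worse dorms, and all other agents have the largest external value they can get. So the assignment is PEF.

Conversely, in a PEF assignment no two lonely agents are friends, since the one in the worse dorm could swap with a mate of the other. Hence no couple is separated. The $t$ agents who live with the couples are lonely, so they are pairwise non-adjacent. As $t\ge2$, none of them is sociable. They form an independent set of $(V,E)$.
\end{proof}

\section{Dorm Assignment for Arbitrary Capacities}\label{sec:cap}

In this section instances are dichotomous. We divide every dorm into \emph{rooms} of size two (\emph{doubles}) and three (\emph{triples}), and first settle who lives in the triples. Write $\nu(G)$ for the size of a maximum matching of $G$. We use Hall's theorem and the following structure theorem.

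\begin{lemma}[Gallai--Edmonds; see \citealp{lp}]\label{lem:ge}
Let $D$ be the set of vertices missed by some maximum matching of $G$, let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and let $C$ be the rest. Every maximum matching consists of a perfect matching of $G[C]$, a matching of all but one vertex within each component of $G[D]$, and edges matching $A$ into distinct components of $G[D]$. Every nonempty $S\subseteq A$ has neighbors in at least $|S|+1$ components of $G[D]$. The three sets can be computed in polynomial time.
\end{lemma}

For the doubles we need the theorem of \citet{gll} with one more property, namely that the pairs of friends form a maximum matching. To make this property explicit, we give a short version of their argument.

\begin{lemma}\label{lem:doubles}
If all rooms are doubles, one can compute in polynomial time an assignment in which no lonely agent has a friend in a better room, and the pairs of friends who share a room form a maximum matching of $G$.
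\end{lemma}

\begin{proof}
We use induction on the number of rooms. We fill some rooms with a nonempty set $Y$ of agents, creating exactly $\nu(G)-\nu(G-Y)$ pairs of friends, and recurse on $G-Y$. All pairs of friends together then form a maximum matching of $G$, so all lonely agents lie in $D$. It remains to check the lonely agents in $Y$ and the agents of $D\setminus Y$ with a friend in $Y$. For $S\subseteq A$, let $\cN(S)$ be the set of neighbors of $S$ in $D$. We apply the first case that fits.

\begin{itemize}
\item \textbf{Case 1:} $C\ne\emptyset$. Let $Y\subseteq C$ be an edge of a maximum matching, and give it any room. No agent of $D$ has a friend in $Y$.

\item \textbf{Case 2:} $G[D]$ has a component $Z$ with $|Z|\ge3$; or $D$ is independent and there is a set $Z=S\cup\cN(S)$ with $\emptyset\ne S\subseteq A$ and $|\cN(S)|=|S|+1$. Choose $i\in Z\cap D$ and a maximum matching that misses $i$. By Lemma~\ref{lem:ge}, it pairs up the members of $Y=Z\setminus\{i\}$. Give these pairs the $|Y|/2$ rooms that $i$ values least. Only $i$ in $D\setminus Y$ can have a friend in $Y$, and none of these rooms will be better for her.

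\item \textbf{Case 3:} $C=\emptyset$, $D$ is independent, and $|\cN(S)|\ge|S|+2$ for all nonempty $S\subseteq A$. Then $|D|>|A|$, so $|D|$ exceeds the number of rooms. Hence two agents of $D$ have a common favorite room. Let them be $Y$ and give them this room. By Hall's theorem $A$ can be matched into $D\setminus Y$, so $\nu(G-Y)=|A|=\nu(G)$. No room is better for a member of $Y$, and no agent of $D$ has a friend in $Y$.
\end{itemize}

The cases are exhaustive by Lemma~\ref{lem:ge}. To find the set $S$ in Case 2, test for every two-element set $Y\subseteq D$ whether $A$ can be matched into $D\setminus Y$. If $S$ exists, the test fails for any $Y\subseteq\cN(S)$. Conversely, a failed test yields a set violating Hall's condition, and such a set has $|\cN(S)|=|S|+1$. Thus every step takes polynomial time.
\end{proof}

The algorithm below forms \emph{groups} of three agents for the triples. The groups of Step 1 are harmless to agents missed by a maximum matching, whichever rooms they get. In Step 2 we have to break up matched pairs, and we compensate their members by letting them choose rooms.

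\begin{algo}\label{alg:cap}
Throughout, $H$ is the subgraph of $G$ induced by the agents not yet in a group.
\begin{enumerate}
\item[0.] Divide each even dorm into doubles, and each odd dorm into one triple and zero or more doubles. A room has the same value as its dorm. Let $k$ be the number of triples, and compute a maximum matching $\mu$ of $G$.

\item[1.] While there are fewer than $k$ groups and $\mu$ misses some agent of $H$, form one group:
\begin{enumerate}
\item[(a)] if a missed agent $i$ of $H$ has a friend $a$ in $H$, take $i$, $a$ and the partner of $a$ in $\mu$;
\item[(b)] otherwise, if $H$ contains an edge of $\mu$, take this edge and a missed agent of $H$;
\item[(c)] otherwise, take any three agents of $H$.
\end{enumerate}

\item[2.] While there are fewer than $k$ groups, choose in turn three distinct edges $\{p,q\}$, $P$, $Q$ of $\mu$ in $H$ such that
\begin{itemize}
\item $P$ contains a friend of $p$, if $p$ has a friend in $H-\{p,q\}$; and
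\item $Q$ contains a friend of $q$, if $q$ has a friend in $H-(\{p,q\}\cup P)$.
\end{itemize}
Form the group $P\cup\{p\}$ with \emph{leader} $p$, and then the group $Q\cup\{q\}$ with leader $q$.

\item[3.] Go through the groups of Step 2 in reverse order of formation, and give each its leader's favorite remaining triple. Give the other triples to the groups of Step 1 arbitrarily.

\item[4.] Assign the agents of $H$ to the doubles by Lemma~\ref{lem:doubles}.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:runs}
Algorithm~\ref{alg:cap} produces an assignment in polynomial time.
\end{lemma}

\begin{proof}
Between rounds, no edge of $\mu$ has exactly one end in $H$. If $k'$ groups remain to be formed and there are $d$ doubles, then $H$ has $3k'+2d$ agents. In Step 1(a), agent $a$ is matched because $\mu$ is maximum. So every round of Step 1 can be carried out. In a round of Step 2, $\mu$ matches $H$ perfectly. Hence $k'$ is even, so $k'\ge2$ and $H$ contains at least three edges of $\mu$. Each round takes polynomial time, and so does Step 4.
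\end{proof}

\begin{lemma}\label{lem:rooms}
In the output of Algorithm~\ref{alg:cap}, an agent with no friend in her room has no friend in a better double, and at most one friend in each better triple.
\end{lemma}

\begin{proof}
Let $w$ be such an agent. Suppose first that her group is formed in Step 2, so that she is its leader. If $w=q$, then by the choice of $Q$ all her friends are in groups formed before hers. These groups receive their rooms after she has chosen, so none of those rooms is better for her. If $w=p$, the same holds for all her friends except $q$, who lives in a triple.

Now suppose that $w$ is in a group of Step 1 or in a double. Let $\mu^*$ arise from $\mu$ by replacing its edges in the final graph $H$ with the pairs of friends formed in Step 4. By Lemma~\ref{lem:doubles}, $\mu^*$ is a maximum matching of $G$. It misses $w$.

If $w$ is in a group of Step 1, this group was formed by rule (b) or (c), when $w$ was isolated in $H$. So she has no friend in a later group or in a double. If $w$ is in a double, then the final graph $H$ has no perfect matching, so Step 2 formed no group, and Lemma~\ref{lem:doubles} takes care of the doubles. In both cases it remains to consider a group $Y$ formed in Step 1 before $w$ was placed.

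Suppose that $Y=\{i,a,b\}$ was formed by rule (a). Then $\mu^*$ contains $\{a,b\}$ and misses $i$ and $w$. If $w$ were a friend of $i$ or of $b$, then $w,i$ or $w,b,a,i$ would be an augmenting path. So her only possible friend in $Y$ is $a$.

Suppose that $Y$ was formed by rule (b) or (c), and consider $H$ just before that. The matching $\mu$ covers all non-isolated vertices of $H$. Since $\mu^*$ has equally many edges in $H$, it covers them too. Thus $w$ is isolated in $H$ and has no friend in $Y$.
\end{proof}

\begin{theorem}\label{thm:cap}
For every dichotomous instance with capacities $c_j\ge2$, one can compute in polynomial time an assignment $X$ with the following properties. If dorm $j$ is better for agent $i$, then:
\begin{enumerate}
\item if $i$ is lonely, $X_j$ contains no friend of $i$ when $c_j$ is even, and at most one when $c_j$ is odd;
\item $e_i(X^{i\exch i'})\le e_i(X)+c_j-2$ for every $i'\in X_j$.
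\end{enumerate}
In particular, $X$ is PEF if all capacities are $2$, and PEF-$1$ if all capacities are at most $3$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:cap}. A lonely agent has no friend in her room, and every room of a better dorm is a better room. So the first property follows from Lemma~\ref{lem:rooms}. It implies the second for lonely agents, since odd capacities are at least $3$. For any other agent, $e_i(X)\ge1$ and $e_i(X^{i\exch i'})\le c_j-1$.
\end{proof}

By Example~\ref{ex:odd}, the allowance of one friend in the first property cannot be removed for any list of capacities with at least two odd entries.

\section{wPEF Dorm Assignment for Arbitrary Symmetric Values}\label{sec:weights}

We now let all capacities be $2$ and allow arbitrary symmetric external values. We first pair up the agents and then assign dorms to the pairs. The difficulty is that two mates may both envy other pairs while ranking the dorms in opposite orders. We resolve this with the following theorem. Recall that a \emph{bridge} is an edge that lies on no cycle.

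\begin{lemma}[\citealp{kotzig}; see also \citealp{lp}]\label{lem:kotzig}
If a nonempty graph has exactly one perfect matching, then some edge of this matching is a bridge.
\end{lemma}

A \emph{pairing} is a perfect matching of the complete graph on $N$. Give a pair $\{i,i'\}$ the cost $(m+1)^h$, where $h$ is the number of distinct external values larger than $e_{ii'}$. Let $\mu$ be a pairing of minimum cost. The costs have polynomially many bits, so $\mu$ can be found in polynomial time \citep{edmonds}. Since a pairing has $m$ pairs, $\mu$ is \emph{leximin-optimal}: it has as few pairs of the lowest value as possible, subject to this as few of the second lowest value, and so on.

Write $\mu(i)$ for the partner of $i$. Agent $i$ \emph{covets} another pair $\{a,b\}\in\mu$ if both $e_{ia}$ and $e_{ib}$ exceed $e_{i\mu(i)}$. An assignment of the pairs to the dorms is wPEF exactly when nobody covets a pair in a better dorm. Let $F$ be the graph on $N$ that contains the edges of $\mu$ and, whenever $i$ covets $\{a,b\}$, the edges $\{i,a\}$ and $\{i,b\}$.

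\begin{lemma}\label{lem:unique}
The only perfect matching of $F$ is $\mu$.
\end{lemma}

\begin{proof}
Let $\mu'$ be another one, and let $(m+1)^h$ be the largest cost of an edge in $\mu\setminus\mu'$. By the definition of $F$, every edge of $\mu'\setminus\mu$ has a larger value than the edge of $\mu$ at one of its ends. That edge lies in $\mu\setminus\mu'$. So each of the at most $m$ edges of $\mu'\setminus\mu$ costs at most $(m+1)^{h-1}$. Thus $\mu'$ is cheaper than $\mu$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:assign}
Let $\cP\subseteq\mu$, and let $R$ be any set of $|\cP|$ dorms. In polynomial time, $\cP$ can be assigned to $R$ so that no agent of these pairs covets a pair of $\cP$ in a better dorm.
\end{lemma}

\begin{proof}
We use induction on $|\cP|$; the empty case is trivial. Let $F_\cP$ be the subgraph of $F$ induced by the agents of $\cP$. By Lemma~\ref{lem:unique}, its only perfect matching is $\cP$. By Lemma~\ref{lem:kotzig}, some $\{i,i'\}\in\cP$ is a bridge of $F_\cP$. No agent of $F_\cP$ covets $\{i,i'\}$, as this would put the bridge on a triangle.

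Delete the bridge. Let $\cP_1$ be the set of other pairs in the component of $i$, and let $\cP_2$ be the set of other pairs outside it. Within $\cP$, agent $i$ and the agents of $\cP_1$ covet only pairs of $\cP_1$. Likewise, $i'$ and the agents of $\cP_2$ covet only pairs of $\cP_2$.

Let $R_1$ be the $|\cP_1|$ dorms of $R$ that $i$ values least. Give $\{i,i'\}$ the favorite dorm of $i'$ in $R\setminus R_1$, and let $R_2$ be the dorms still left. No dorm of $R_1$ is better for $i$, and no dorm of $R_2$ is better for $i'$. We finish by assigning $\cP_1$ to $R_1$ and $\cP_2$ to $R_2$ inductively. Each nontrivial call places one pair, so the running time is polynomial.
\end{proof}

Taking $\cP=\mu$ and $R=M$ gives the second main result.

\begin{theorem}\label{thm:weights}
If all capacities are $2$ and the external values are symmetric, then a wPEF assignment exists and can be computed in polynomial time. Its pairing is leximin-optimal and does not depend on the values for the dorms.
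\end{theorem}

\paragraph{Impossibility without Symmetry.}
Example~\ref{ex:weights} shows that wPEF cannot be replaced by PEF in this theorem. Symmetry cannot be dropped either.

\begin{proposition}
For all sufficiently large $m$, some instance with $m$ dorms of capacity $2$ and asymmetric external values in $\{0,1\}$ has no wPEF assignment.
\end{proposition}

\begin{proof}
Let everybody have value $j$ for dorm $j$. Independently for each pair of agents, let $(e_{ii'},e_{i'i})$ be $(1,0)$ or $(0,1)$ with equal probability. Fix an assignment and condition on the values inside the dorms. Each dorm $j$ contains an agent with external value $0$. For each $j'>j$, she has value $1$ for both residents of $j'$ with probability $1/4$. These events are independent, so the assignment is wPEF with probability at most $(3/4)^{\binom m2}$. There are at most $(2m)!$ assignments, and $(2m)!\,(3/4)^{\binom m2}\to0$.
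\end{proof}

\section{Impossibility of a Constant Error for Large Dorms}\label{sec:lower}

We now construct dichotomous instances with two dorms and no PEF-$r$ assignment. The agents come in types. PEF-$r$ says nothing about an agent in her favorite dorm, so we first force every type to have a member in the dorm it likes less. Each type then gives a one-sided linear inequality. Together these inequalities are nearly tight, which we rule out by choosing the parities of the type sizes.

\subsection{The Instance}

Fix an integer $r\ge2$. Put $\rho=r+1$ and $\gamma=64\rho$. Let $q$ be the smallest prime with $q\ge12\gamma\ln(2\gamma)$, and put $T=2q^2$ and $K=2q(\gamma+1)+1$.

\paragraph{Points and Lines.}
The \emph{points} are $a=1,\dots,K$, and point $a$ has \emph{sign} $\varepsilon_a=(-1)^a$. Divide the first $K-1$ points into consecutive blocks $B_0,\dots,B_\gamma$ of length $2q$. For $\kappa\in\{0,1\}$ and $h\in\{1,\dots,\gamma\}$, \emph{column} $(\kappa,h)$ consists of the $q$ points of sign $(-1)^h$ in $B_{h-1+\kappa}$, labeled by $\mathbb Z_q$. The columns are disjoint. Their union consists of $I=B_1\cup\dots\cup B_{\gamma-1}$, which has $2q(\gamma-1)$ points, and a set $O$ of $2q$ further points.

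For $\kappa\in\{0,1\}$ and $\alpha,\beta\in\mathbb Z_q$, form a \emph{line} by taking the point labeled $\alpha+\beta h$ from column $(\kappa,h)$ for each $h$. There are $T$ lines. Since $q>\gamma$ is prime, they have the following properties.
\begin{itemize}
\item[(L1)] Each line has $\gamma-1$ points in $I$ and one in $O$. Each point of $I\cup O$ lies on $q$ lines.
\item[(L2)] Two distinct lines share at most one point.
\item[(L3)] In each line, and in $I$, the signs of the points in increasing order alternate and end with $+1$.
\end{itemize}

\paragraph{Types and Friendships.}
There are \emph{chain types} $1,\dots,2K$, one type for each line $\ell$, and one type for the set $I$. Define a symmetric matrix $W$ on the types by
\begin{align*}
W_{tu}&=\max(t,u)\bmod 2 &&\text{for chain types } t,u,\\
W_{Pt}&=1-\sum_{a\in P:\ 2a-1\ge t}\varepsilon_a &&\text{for a chain type $t$, where $P$ is a line or $I$},\\
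W_{\ell\ell'}&=1\text{ if }\ell\cap\ell'\ne\emptyset,\text{ and }0\text{ otherwise} &&\text{for lines }\ell,\ell',\\
W_{I\ell}&=W_{II}=1 &&\text{for a line }\ell.
\end{align*}
By (L3), all entries are $0$ or $1$. Two distinct agents of types $t$ and $u$ are friends if and only if $W_{tu}=1$.

\paragraph{Preferences and Sizes.}
Agents of type $t$ strictly prefer dorm $1$ if $\sigma_t=1$, and dorm $2$ if $\sigma_t=-1$, where
\[
\sigma_{2a-1}=\varepsilon_a,\qquad \sigma_{2a}=-\varepsilon_a,\qquad \sigma_\ell=1,\qquad \sigma_I=-1.
\]
There are $s_t$ agents of type $t$. Let $s_I=4\rho$ and $s_\ell=8\rho T+\pi_\ell$, where $\pi\in\{0,1\}^T$ will be chosen at the end. For $t=2K,\dots,2$, let
\[
s_t=\rho+1+\sum_{u=t+1}^{2K}s_u+\sum_\ell s_\ell+s_I.
\]
Since $K=O(r^2\log r)$, there is a number $c_0=2^{O(r^2\log r)}$ that exceeds the total of these sizes for every $\pi$. Let both dorms have any capacity $c\ge c_0$, and choose $s_1$ so that there are $2c$ agents. Then $s_1>c$.

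\subsection{Analysis}

Fix an assignment. Let $x_t$ be the number of agents of type $t$ in dorm $1$ minus the number in dorm $2$. Then $\sum_t x_t=0$, $|x_t|\le s_t$ and $x_t\equiv s_t\pmod 2$. Put
\[
f=Wx,\qquad \Lambda=\sum_\ell x_\ell,\qquad g_a=\sigma_{2a-1}f_{2a-1}+\sigma_{2a}f_{2a}.
\]
All these quantities are integers. As $\sum_t x_t=0$, subtracting a constant from a row of $W$ does not change $f$.

\begin{lemma}\label{lem:identities}
We have $f_{2K}=\Lambda+x_I$, and
\begin{align}
f_\ell&=-\sum_{a\in\ell}g_a-(\gamma-1)(x_\ell+x_I)-\Lambda\qquad\text{for every line }\ell,\label{eq:line}\\
f_I&=-\sum_{a\in I}g_a-(\gamma-1)\Lambda-2q(\gamma-1)x_I.\label{eq:I}
\end{align}
\end{lemma}

\begin{proof}
Row $2K$ of $W$ is $0$ on the chain types and $1$ elsewhere, which gives the first identity. Let $z_a=\varepsilon_a(x_1+\dots+x_{2a-1})$. Subtracting row $2a$ from row $2a-1$ gives
\begin{equation}\label{eq:z}
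z_a=g_a+\sum_{P\ni a}x_P,
\end{equation}
where $P$ ranges over the lines and $I$. Subtracting $1$ from rows $\ell$ and $I$ gives
\[
f_\ell=-\sum_{a\in\ell}z_a+\sum_{\ell'}W_{\ell\ell'}x_{\ell'}-\Lambda,\qquad f_I=-\sum_{a\in I}z_a.
\]
By (L1) and (L2),
\begin{align*}
\sum_{a\in\ell}\sum_{P\ni a}x_P&=\sum_{\ell'}W_{\ell\ell'}x_{\ell'}+(\gamma-1)(x_\ell+x_I),\\
\sum_{a\in I}\sum_{P\ni a}x_P&=(\gamma-1)\Lambda+2q(\gamma-1)x_I.
\end{align*}
Substituting \eqref{eq:z} now yields \eqref{eq:line} and \eqref{eq:I}.
\end{proof}

\begin{lemma}\label{lem:force}
In a PEF-$r$ assignment, $\sigma_tf_t\le\rho$ for every type $t$, and $\Lambda\le4\rho$.
\end{lemma}

\begin{proof}
Call type $t$ \emph{settled} if all its agents are in their favorite dorm, that is, if $x_t=\sigma_ts_t$. An agent of type $t$ outside her favorite dorm has $\sigma_tf_t+W_{tt}$ more friends there than in her own. A swap displaces at most one of them. So $\sigma_tf_t\le r+1=\rho$ for every unsettled type. We show that no type is settled.

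\emph{Chain types.} Type $1$ is unsettled because $s_1>c$. Suppose that $t<2K$ is unsettled, and write $f_t=\sum_u(W_{tu}-W_{tt})x_u$. The coefficients lie in $\{-1,0,1\}$. They vanish on the chain types $u\le t$, and the coefficient of $x_{t+1}$ is $(-1)^t=\sigma_t\sigma_{t+1}$. If $t+1$ were settled, we would get the contradiction
\[
\sigma_tf_t\ge s_{t+1}-\sum_{u=t+2}^{2K}s_u-\sum_\ell s_\ell-s_I=\rho+1.
\]
So all chain types are unsettled. Since $K$ is odd, $\sigma_{2K}=1$. Therefore
\begin{equation}\label{eq:chain}
g_a\le2\rho\ \text{ for all }a,\qquad \Lambda+x_I\le\rho.
\end{equation}

\emph{Lines.} If $\ell$ is unsettled, then $f_\ell\le\rho$, and \eqref{eq:line} and \eqref{eq:chain} give
\begin{equation}\label{eq:one}
(\gamma-1)(x_\ell+x_I)+\Lambda\ge-(2\gamma+1)\rho.
\end{equation}
Using $\Lambda\le\rho-x_I$ and $x_I\le4\rho$, we get
\[
(\gamma-1)x_\ell\ge-(2\gamma+2)\rho-4(\gamma-2)\rho=-6(\gamma-1)\rho.
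\]
Thus unsettled lines have $x_\ell\ge-6\rho$, while settled lines have $x_\ell\ge8\rho T$. If any line were settled, then $\Lambda\ge2\rho T>5\rho\ge\rho-x_I$, contrary to \eqref{eq:chain}. So all lines are unsettled.

\emph{Type $I$.} Summing \eqref{eq:one} over all lines gives
\begin{equation}\label{eq:sum}
(T+\gamma-1)\Lambda+T(\gamma-1)x_I\ge-T(2\gamma+1)\rho.
\end{equation}
With $x_I\le\rho-\Lambda$, this yields $\bigl(T(\gamma-2)-(\gamma-1)\bigr)\Lambda\le3\gamma\rho T$. The coefficient on the left is at least $T(\gamma-3)\ge3\gamma T/4$, so $\Lambda\le4\rho$. Hence $(T+\gamma-1)\Lambda\le8\rho T$, and \eqref{eq:sum} gives
\[
x_I\ge-\frac{2\gamma+9}{\gamma-1}\,\rho>-4\rho=\sigma_Is_I.
\]
So $I$ is unsettled as well.
\end{proof}

\begin{lemma}\label{lem:tight}
In a PEF-$r$ assignment, at least $3T/4$ lines satisfy $|f_\ell|<(\gamma-1)/2$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:line} over all lines using (L1), and compare with $q$ times \eqref{eq:I}. As $T=2q^2$, the terms in $x_I$ cancel, and
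\[
\sum_\ell f_\ell=qf_I-q\sum_{a\in O}g_a-\bigl(T-(q-1)(\gamma-1)\bigr)\Lambda.
\]
The factor $T-(q-1)(\gamma-1)$ lies between $0$ and $T$. Lemma~\ref{lem:force} gives $f_I\ge-\rho$, $g_a\le2\rho$ and $\Lambda\le4\rho$, so
\[
\sum_\ell f_\ell\ge-q\rho-4q^2\rho-4\rho T\ge-7\rho T.
\]
The numbers $\rho-f_\ell$ are therefore nonnegative with sum at most $8\rho T$. At most $T/4$ of them exceed $32\rho$. All other lines have $|f_\ell|\le31\rho<(\gamma-1)/2$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every integer $r\ge2$ there is $c_0=2^{O(r^2\log r)}$ such that, for every $c\ge c_0$, some dichotomous instance with two dorms of capacity $c$ has no PEF-$r$ assignment. Thus any error that can be guaranteed for capacity $c$ is $\Omega(\sqrt{\log c/\log\log c})$.
\end{theorem}

\begin{proof}
Suppose that the instance given by $\pi$ has a PEF-$r$ assignment. Consider a line with $|f_\ell|<(\gamma-1)/2$. By \eqref{eq:line}, $x_\ell+x_I$ is the integer nearest to
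\[
y_\ell=-\frac{1}{\gamma-1}\Bigl(\Lambda+\sum_{a\in\ell}g_a\Bigr).
\]
Moreover, $x_\ell+x_I\equiv s_\ell+s_I\equiv\pi_\ell\pmod2$. By Lemma~\ref{lem:tight}, $\pi$ differs in at most $T/4$ coordinates from the vector $(\lfloor y_\ell+\frac12\rfloor\bmod2)_\ell$.

This vector is determined by the residues modulo $2(\gamma-1)$ of $\Lambda$ and of the $2q\gamma$ integers $g_a$ with $a\in I\cup O$. So it belongs to a list, independent of $\pi$, of length at most
\[
(2\gamma)^{2q\gamma+1}<e^{3q\gamma\ln(2\gamma)}\le e^{q^2/4}=e^{T/8}.
\]
By Hoeffding's inequality, a uniformly random $\pi$ differs from a given vector in at most $T/4$ coordinates with probability at most $e^{-T/8}$. Hence some $\pi$ differs from every vector on the list in more than $T/4$ coordinates. Its instance has no PEF-$r$ assignment.
\end{proof}

If a balanced partition of this graph into two parts were envy-free up to $r$ friends in the sense of \citet{lmns}, then either way of placing the parts in the dorms would be PEF-$r$. So no such partition exists. The instance has no wPEF assignment either, so Theorem~\ref{thm:weights} does not extend to all capacities.

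\paragraph{Agents Who Agree on the Dorms.}
The construction uses agents with opposite preferences over the dorms. Some disagreement is necessary.

\begin{proposition}\label{prp:common}
Suppose that all capacities are equal, the external values are symmetric, and $v_{i1}\ge\dots\ge v_{im}$ for every agent $i$. Then a wPEF assignment exists.
\end{proposition}

\begin{proof}
Divide the agents into $m$ equal groups so as to maximize the total value of the pairs within groups. Draw an arc from group $Y$ to another group $Y'$ if some agent of $Y$, called a witness, would raise her external value by replacing any member of $Y'$.

Suppose that the arcs contain a directed cycle, and let each witness on it replace the next. The total value changes by the sum of the witnesses' gains, which is positive. This contradicts maximality. So we can number the groups such that all arcs lead to higher numbers. Giving dorm $j$ to group $j$ is then wPEF.
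\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

The existence theorem of \citet{gll} extends to triples with an error of one friend, and to arbitrary symmetric values in doubles with wPEF in place of PEF. In both settings exact PEF is impossible. For large dorms no constant error suffices, although an error of one does when the dorms have equal capacity and the agents agree on their ranking.

Let $r^*(c)$ be the least $r$ such that every dichotomous instance with common capacity $c$ has a PEF-$r$ assignment, whatever the number of dorms. It was known that $r^*(2)=0$ and $r^*(3)\ge1$. We have shown that $r^*(3)=1$ and that
\[
\Omega\bigl(\sqrt{\log c/\log\log c}\bigr)\le r^*(c)\le c-2.
\]
The gap is wide: we do not know whether $r^*(4)=1$, or whether $r^*(c)=o(c)$. It also remains open whether Theorems~\ref{thm:cap} and~\ref{thm:weights} have a common extension, for example PEF up to one mate for triples with arbitrary symmetric values.

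\end{document}
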